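\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Paradoxical linkages with helical joints]{Classification of paradoxical closed-loop linkages with helical joints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paradoxical linkage, Helical joint, Bond theory, Ax's theorem, Dual quaternion}

\begin{document}

\begin{abstract}
For every $n\geq 6$, we classify the paradoxical closed-loop $n$-linkages with revolute and helical joints that have at least one helical joint and no parallel axes. This includes the case of six joints and mobility one. There are six families for $n=6$, and two of them continue to $n>6$. We also classify the mobile loops of six helical joints, with parallel axes allowed. Ax's theorem turns the transcendental closure condition into a rank condition on a family of spherical polygons, which we solve by freezing joints and reading off poles at the bonds.
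\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-linkage consists of $n$ rigid links joined in a single loop by $n$ joints. A helical joint ($H$-joint) turns about an axis and slides along it in a fixed non-zero ratio, the pitch. A revolute joint ($R$-joint) has pitch zero. Closing the loop imposes six equations on $n$ angles, and a mobile linkage of mobility at least $n-5$ is called paradoxical.

Mobile linkages with revolute, prismatic and helical joints were classified by Delassus \cite{Del} for $n=4$ and by Ahmadinezhad, Li and Schicho \cite{ALS} for $n=5$. For $n\geq6$, Duarte Guerreiro, Li and Schicho \cite{GLS} classified those of mobility at least $n-4$. They left open the classification in mobility $n-5$, which contains the classical problem of $6$-linkages of mobility one. With helical joints, several examples of the latter are known: linkages with parallel axes, line and plane symmetric linkages \cite{W69,Bak}, hybrid linkages \cite{W68}, and the linkages with two opposite $H$-joints found by computer algebra in \cite{ALS,LS15}.

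We solve the problem for linkages with a helical joint and no parallel axes. All joints in this paper are of type $R$ or $H$, and neighbouring axes are distinct. Joint $k$ has axis $l_k$, direction $u_k$, angle $\theta_k$, pitch $g_k$ and offset $o_k$. The numbers $c_k,s_k$ are the cosine and sine of the twist angle between $l_k$ and $l_{k+1}$, and $b_k$ is their Bennett ratio. The statements hold up to a cyclic shift of indices and a choice of orientations. Geometric conditions refer to every general position of the motion.

\begin{Thm}[Main Theorem I, see Section \ref{sec:six}]\label{thm:I}
Let $n=6$. A mobile $n$-linkage with at least one $H$-joint and no parallel neighbouring axes is of one of the following types.
\begin{enumerate}
\item \emph{Line symmetric.} A half-turn exchanges $l_k$ and $l_{k+3}$ for all $k$, and $g_{k+3}=g_k$.
\item \emph{Plane symmetric.} The reflection in a plane through $l_2$ and $l_5$ exchanges $l_1$ with $l_3$ and $l_4$ with $l_6$. The pitches satisfy $g_2=g_5=g_1+g_3=g_4+g_6=0$.
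\item \emph{Mirror and sphere.} The axes $l_4,\dots,l_n$ meet in a point $O$, and the reflection in a plane through $l_2$ and $O$ exchanges $l_1$ and $l_3$. The $H$-joints are $1$ and $3$, and $g_1+g_3=0$.
\item \emph{Sliding centre.} The axes $l_3,\dots,l_n,l_1$ meet in a point off $l_2$. The axes $l_1,l_3$ are mirror images in a plane through $l_2$, or lie in a plane perpendicular to $l_2$. The $H$-joints are $1$ and $3$, with arbitrary pitches.
\item \emph{Li--Schicho.} The $H$-joints are $1$ and $4$. They have equal pitches, angles and offsets, the other offsets are zero, and
\begin{gather*}
b_1=b_2c_3,\quad b_3=b_2c_1,\quad b_4=b_5c_6,\quad b_6=b_5c_4,\\
b_2(c_2+c_1c_3)=b_5(c_5+c_4c_6),\qquad b_2s_1s_3=b_5s_4s_6\neq0.
\end{gather*}
\item \emph{Hybrid.} In one position, the axes are those of two mobile $4R$-linkages $(l_0,l_2,l_3,l_4)$ and $(l_0,l_5,l_6,l_1)$ which share the joint $l_0$ and its two links. We have $u_0=a_1u_1+a_2u_2=-a_4u_4-a_5u_5$, and in the common motion of the two $4R$-linkages $\theta_k=m_kt+\mathrm{const}$ for $k=1,2,4,5$, with integers $m_k$. These four joints are the $H$-joints, and $(g_km_k)$ is proportional to $(a_k)$.
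\end{enumerate}
All six types occur.
\end{Thm}

Types (1) and (2) are classical, and (5) is the family of \cite{LS15}. Type (6) inserts pitches into a hybrid $6R$-linkage in the sense of \cite{W68}. We have not found (3), (4) or (6), with helical joints, in the literature.

\begin{Thm}[Main Theorem II, see Section \ref{sec:n}]\label{thm:II}
Let $n>6$. A paradoxical $n$-linkage with at least one $H$-joint, in which no two axes stay parallel during the motion, is of type (3) or (4). Both types occur, with mobility $n-5$.
\end{Thm}

When all six joints are helical, we can drop the hypothesis on parallel axes. A \emph{block} is a maximal chain of consecutive joints with parallel axes.

\begin{Thm}[Main Theorem III, see Theorem \ref{thm:6H}]\label{thm:III}
A mobile $6H$-linkage has at most two blocks, or is line symmetric, or has three pairs of parallel axes and is obtained from two circles on a surface of revolution or from two mirror-symmetric helices.
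\end{Thm}

We do not treat prismatic joints, purely revolute loops, or loops with parallel axes other than those of Theorem \ref{thm:III}.

Three tools come from earlier work: the use of Ax's theorem for helical joints \cite{ALS}, the freezing of joints at a general position \cite{GLS}, and bond theory \cite{HSS}. We apply the last two to the Zariski closure of the spherical part of the motion. Each bond gives a combination $\sum g_km_ku_k$ of the axis directions, whose integers $m_k$ are its orders at the joints. Ax's theorem bounds the dimension of the span of all these combinations, see Lemma \ref{lem:rank}. This bound is strong enough to determine the linkage.

\section{Preliminaries}

The dot product is extended bilinearly to $\CC^3$, and $|y|^2=y\cdot y$. The notation $y\parallel e$ allows $y=0$. We write $\sigma_e$ for the reflection in the plane $e^\perp$, so that $-\sigma_e$ is the half-turn about $e$.

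A vector $f\ne0$ is \textbf{isotropic} if $|f|^2=0$. The isotropic lines form a smooth conic. Hence two distinct ones are not orthogonal, and three distinct ones span $\CC^3$. An isotropic vector is orthogonal to exactly one real direction. A real unit vector $u$ is orthogonal to two isotropic lines, given by $u\times f=\pm if$, and the rotation by $\theta$ about $u$ multiplies them by $e^{\pm i\theta}$.

\begin{Thm}[Ax {\cite[Corollary 2]{Ax}}]\label{thm:ax}
Let $y_1,\dots,y_q$ be germs of analytic functions which are linearly independent over $\QQ$ modulo constants, and whose Jacobian matrix has rank $r$. Then $\CC(y_1,\dots,y_q,e^{y_1},\dots,e^{y_q})$ has transcendence degree at least $q+r$ over $\CC$.
\end{Thm}

\begin{Lem}\label{lem:circles}
Let $y,y'\in\RR^3$ move analytically on circles with centre $0$ in the planes $u^\perp$ and $u'^\perp$, and not both be constant. Suppose that $y-y'+w\parallel e$ for constant vectors $w$ and $e\neq 0$.
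\begin{enumerate}
\item If $u\nparallel u'$, then $w\parallel e$, $y'=\sigma_ey$ and $\sigma_eu=\pm u'$.
\item If $u\parallel u'$, then $e\perp u$ or $y'=y$.
\end{enumerate}
\end{Lem}

\begin{proof}
Project along $e$. The circles become ellipses or segments with centre $0$, and an arc of one is a translate of an arc of the other. If they are segments, these are parallel, so $u\parallel u'\perp e$. Otherwise the two ellipses coincide and $w\parallel e$. The projection $u^\perp\to u'^\perp$ along $e$ then sends $y$ to $y'$, which gives (2). It maps a circle to a circle and fixes $u^\perp\cap u'^\perp$ pointwise, so it is an isometry. In case (1) it therefore agrees with $\sigma_e$.
\end{proof}

\section{Linkages}

Indices are taken modulo $n$. Link $k$ carries the oriented axes $l_k$ and $l_{k+1}$, with unit directions $u_k$ and $u_{k+1}$. Let $\nu_k$ be a unit vector along a common normal. The twist angle $\alpha_k$ is given by $u_k\cdot u_{k+1}=c_k=\cos\alpha_k$ and $u_k\times u_{k+1}=s_k\nu_k$, where $s_k=\sin\alpha_k$. The signed distance from $l_k$ to $l_{k+1}$ is $d_k$, and $b_k=d_k/s_k$ if $s_k\ne0$. The angle from $\nu_{k-1}$ to $\nu_k$ is $\theta_k$. The offset of joint $k$ is the signed distance between the feet of the two normals on $l_k$. It equals $g_k\theta_k$ plus a constant. We write $\cH=\{k: g_k\neq0\}$.

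\begin{Def}
A \textbf{motion} is a connected real analytic submanifold $K\subset\RR^n$ of angle vectors for which the loop closes, such that no $\theta_k$ is constant on $K$. A mobile linkage $L$ always comes with a motion, and its \textbf{mobility} is $\dim K$. We say that $L$ has \textbf{no parallel axes} if no two axes are parallel on all of $K$.
\end{Def}

Thus our mobility is a real dimension. A joint with constant angle is removed by merging its two links. We have
\begin{equation}\label{eq:cos}
u_{k-1}\cdot u_{k+1}=c_{k-1}c_k-s_{k-1}s_k\cos\theta_k .
\end{equation}
Suppose that no neighbouring axes are parallel. Then three consecutive directions are independent in general position. Moreover, if $u_{k-1}$ stays parallel to $u_{k+1}$ or to $u_{k+2}$, then $\theta_k$ is constant by \eqref{eq:cos}. So for $n=6$ there are no parallel axes at all.

The vector between the feet on $l_{k-1}$ and $l_{k+1}$ of their common normals with $l_k$ is
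\begin{equation}\label{eq:w}
w_k=b_{k-1}\,u_{k-1}\times u_k+o_ku_k+b_k\,u_k\times u_{k+1}.
\end{equation}
The three axes are concurrent if and only if $b_{k-1}=o_k=b_k=0$. This cannot happen in general position if $k\in\cH$, since the offset varies. We call the axes a \textbf{mirror triple} if $o_k=0$ and, for suitable orientations, $c_{k-1}=c_k$ and $b_{k-1}=-b_k$. The reflection in the plane through $l_k$ normal to $u_{k-1}-u_{k+1}$ then exchanges $l_{k-1}$ and $l_{k+1}$, together with the two feet.

\begin{Lem}\label{lem:meet}
Let joint $2$ be an $R$-joint with $s_1s_2\neq0$, and suppose that $l_1$ meets $l_3$ for all $\theta_2$ in an interval. Then $l_1,l_2,l_3$ are concurrent, or form a mirror triple, or $l_1,l_3$ lie in a plane perpendicular to $l_2$.
\end{Lem}

\begin{proof}
The condition $w_2\cdot(u_1\times u_3)=0$ reads
\[
(b_1c_2+b_2c_1)-(b_1c_1+b_2c_2)\,u_1\cdot u_3-o_2\det(u_1,u_2,u_3)=0 .
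\]
Hence $o_2=0$ and $(b_1+b_2)(c_1+c_2)=(b_1-b_2)(c_1-c_2)=0$. So $b_1=b_2=0$, or $(c_2,b_2)=\pm(c_1,-b_1)$, or $c_1=c_2=0$.
\end{proof}

\subsection*{The closure equation}
Fix a general base point $\theta^0\in K$ and put $\tau=\theta-\theta^0$. From now on $o_k$ is the offset at $\theta^0$. Put $x_k=e^{i\theta_k}$, and let $Z\subset(\CC^*)^n$ be the Zariski closure of the image of $K$. It is irreducible, and the rotational part of the closure equation holds on it. So a vector fixed in one link has coordinates in the frame of any other link which are regular functions on $Z$.

Choose a point on each axis in the base position. Regard the vector from the $k$-th point to the next as fixed in link $k$, and let $v$ be the sum of these $n$ vectors. As a function on $Z$ it does not depend on the chosen points, and $v=\sum(o_ku_k+d_k\nu_k)$. The translational part of the closure equation is
\begin{equation}\label{eq:closure}
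v+E(\tau)=0,\qquad\text{where}\quad E(m)=\sum_k g_km_ku_k .
\end{equation}

Let $\Lambda\subset\CC^n$ be the smallest subspace defined over $\QQ$ that contains $K-\theta^0$, and let $\Lambda_\cH$ be its projection to $\CC^\cH$. Let $U\subset\CC(Z)^3$ be the span of $E(\Lambda)$ over $\CC(Z)$, and put $\rho=\dim U$. The standard basis of $\CC^n$ is $\delta_1,\dots,\delta_n$. Part (1) of the next lemma is a form of \cite[Theorem 9]{ALS}.

\begin{Lem}\label{lem:rank}
\begin{enumerate}
\item We have $v\in U$ and $\dim Z\geq\dim K+\rho$.
\item At every place of every curve in $Z$, the vector $(\operatorname{ord}x_k)_k$ lies in $\Lambda$.
\item Let $\rho=\dim\Lambda_\cH=1$, and write $\tau_k=m_kt$ for $k\in\cH$, with non-zero integers $m_k$. Then $v=-te$ with $e=E(m)$. The function $t$ is rational on $Z$ and transcendental over $\CC(x_k:k\in\cH)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Equation \eqref{eq:closure} is a solvable linear system for $\tau\in\Lambda$, of rank $\rho$, with coefficients in $\CC(Z)$. So $v\in U$, and $\CC(Z)(\tau)$ has transcendence degree at most $\dim Z+\dim\Lambda-\rho$. By Theorem \ref{thm:ax} this degree is at least $\dim\Lambda+\dim K$, which proves (1). An integer vector orthogonal to $\Lambda$ gives a monomial that is constant on $Z$, which proves (2). In (3), the $x_k$ with $k\in\cH$ are algebraic over any one of them, and $\theta_k$ is transcendental over $\CC(x_k)$.
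\end{proof}

\subsection*{Freezing}
Assume that $L$ has no parallel axes. A tangent vector to $Z$ satisfies $\sum\dot\theta_ku_k=0$, so $\dim Z\le n-3$. By a general point of $Z$ we mean the image of a general point of $K$. Near it, the points of $Z$ with real angles form a real manifold of dimension $\dim Z$.

To \textbf{freeze} some joints is to fix their coordinates $x_k$ at a general point and to take the component of the fibre through that point. The other joints then form a spherical linkage with real links and no parallel neighbouring axes. The vector $v$ is again a sum of real vectors fixed in its links. Since a spherical triangle is rigid, \emph{at least four joints move on any curve in $Z$ through a general point}. In Lemma \ref{lem:rank}(3), the function $t$ stays non-constant when the $H$-joints are frozen.

We say that a variable orthogonal map \textbf{carries} link $j$ to link $k$ if its matrix is constant with respect to frames fixed in these two links.

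\section{Bond Theory}

We need a version of bond theory \cite{HSS} for spherical linkages. Consider a spherical linkage with real links and no parallel neighbouring axes, and an irreducible complex curve of configurations. A \textbf{bond} is a place of the curve at which $m=(\operatorname{ord}x_k)_k$ is not zero. It is \textbf{attached} to the joints with $m_k\ne0$. Every moving joint has a bond attached to it.

The attached joints cut the cycle of links into \textbf{segments}. Inside a segment, the changes of frame are finite and invertible at the bond. Across an attached joint $k$, the change of frame has the form
\begin{equation}\label{eq:transition}
y\longmapsto x_k^{-\sgn m_k}\,(y\cdot f')\,f+\text{a finite linear map},
\end{equation}
where $f$ and $f'$ are isotropic vectors orthogonal to $u_k$, fixed in the two links of the joint. At the bond, each segment thus receives an isotropic line from each of the two joints that bound it. We call a segment $S$ an \textbf{end} if these lines coincide, and then let $f_S$ span them.

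\begin{Lem}\label{lem:bond}
Let $v=\sum(o_ku_k+d_k\nu_k)$ with real constants $o_k,d_k$, and fix a bond.
\begin{enumerate}
\item There are at least two ends, and each has at least two links.
\item Suppose that there are exactly two ends $S,T$. Then $\sum|m_k|$ has the same value $\ell$ on both arcs between them. If $y$ is finite in $T$, then in $S$ it has a pole of order at most $\ell$, with equality if and only if $y\cdot f_T\neq0$. The pole order of $v$ in $S$ is at most $\ell$.
\item If in (2) the end $T$ consists of the links $k-1$ and $k$, then the pole order of $v$ in $S$ is less than $\ell$ if and only if
\begin{equation}\label{eq:bennett}
o_k=0,\qquad \sgn(m_{k-1})\,b_{k-1}+\sgn(m_{k+1})\,b_k=0 .
\end{equation}
Otherwise its leading coefficient is a multiple of $f_S$.
\item If there are only two segments and $v$ has a pole, then its leading coefficient is isotropic.
\end{enumerate}
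\end{Lem}

\begin{proof}
A single link is not an end, since its two real axes have no common isotropic normal. Distinct isotropic lines are not orthogonal. So when we compose the maps \eqref{eq:transition} through segments that are not ends, the pole orders add and the leading coefficient keeps the form $y\mapsto(y\cdot f')f$. The composition around the loop, starting in any segment, is the identity. This gives (1). Comparing the two arcs gives (2). Statement (4) is immediate from \eqref{eq:transition}.

In (3), only the terms of $v$ in $T$ can contribute to the order $\ell$. The vector $f=f_T$ satisfies $u_{k-1}\times f=i\sgn(m_{k-1})f$ and $u_{k+1}\times f=-i\sgn(m_{k+1})f$. By \eqref{eq:w},
\[
w_k\cdot f=(u_k\cdot f)\bigl(o_k-i\sgn(m_{k-1})b_{k-1}-i\sgn(m_{k+1})b_k\bigr),
\]
and $u_k\cdot f\ne0$.
\end{proof}

Equation \eqref{eq:bennett} is Bennett's condition. If it holds for both signs of $m_{k-1}m_{k+1}$, then $l_{k-1},l_k,l_{k+1}$ are concurrent. A curve of configurations of a spherical linkage with four joints will be called a \textbf{four-bar}.

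\begin{Lem}\label{lem:four}
A bond of a four-bar is attached to exactly two joints. They are opposite, and their orders agree up to sign. Suppose that joint $1$ moves and that $m_1m_3$ has the same sign at all bonds attached to it. Then $\theta_1=\pm\theta_3+\mathrm{const}$, and $(c_2,c_3)$ equals $\pm(c_1,c_4)$ or $\pm(c_4,c_1)$.
\end{Lem}

\begin{proof}
The first part follows from Lemma \ref{lem:bond}. Under the hypothesis, one of $x_1x_3^{\pm1}$ has no zeros or poles and is constant. Computing $u_2\cdot u_4$ by \eqref{eq:cos} in two ways gives $c_1c_4=c_2c_3$ and $s_1^2s_4^2=s_2^2s_3^2$, hence $c_1^2+c_4^2=c_2^2+c_3^2$.
\end{proof}

In particular, both signs occur, for both pairs of opposite joints, if all joints move and one $|c_k|$ differs from the other three.

Now let $n=6$. If $\sum a_ku_k=0$ with constants $a_k$, then three consecutive terms have a sum of the same length as the other three. Therefore
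\begin{equation}\label{eq:norm}
a_{k-1}a_{k+1}\,u_{k-1}\cdot u_{k+1}-a_{k+2}a_{k+4}\,u_{k+2}\cdot u_{k+4}=\mathrm{const}.
\end{equation}

\begin{Lem}\label{lem:rel}
Let $L$ be a $6$-linkage with no parallel axes. Suppose that $\sum a_ku_k=0$, with $0\ne a\in\RR^6$, on an irreducible curve $C\subset Z$ through a general point. Up to a cyclic shift, one of the following holds.
\begin{enumerate}
\item[(a)] All $a_k$ are non-zero.
\item[(b)] The support of $a$ is $\{1,2,4,5\}$.
\item[(c)] $a_5=a_6=0$, $a_1a_4\neq0$, and the joints moving on $C$ are $4,5,6,1$.
\end{enumerate}
If the relation holds on all of $Z$ and some $a_k$ is zero, then (b) holds and $Z$ is a curve.
\end{Lem}

\begin{proof}
Let $a_6=0$. If $a_1a_3a_5\ne0$, then $\theta_2$ and $\theta_4$ are constant on $C$ by \eqref{eq:norm}. The vector $a_1u_1+a_2u_2+a_3u_3$ is then fixed in links $2$ and $3$ and is not parallel to $u_3$. So $\theta_3$ is constant too, and fewer than four joints move. Hence $a_1a_3a_5=0$, and either (b) holds or the support lies in four consecutive joints, say $1,\dots,4$. In that case $a_1a_4\neq0$, because three consecutive directions are independent. The vector $a_1u_1+a_2u_2$ is fixed in links $1$ and $3$ and is parallel to neither $u_2$ nor $u_3$. Its dot products with $u_3$ and $u_2$ are constant, so $\theta_2$ and $\theta_3$ are constant. This is (c).

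For a relation on all of $Z$, case (c) is impossible. In case (b), $y=a_1u_1+a_2u_2$ is fixed in links $1$ and $4$. Freezing joint $3$ fixes $u_2\cdot u_4$, hence the rotation about $y$ between these links, hence $\theta_2$ and $\theta_6$. No curve is left, so $\dim Z=1$.
\end{proof}

\section{\texorpdfstring{$6$}{6}-linkages}\label{sec:six}

In this section $L$ is a mobile $6$-linkage with no parallel axes and $\cH\neq\emptyset$. Lemma \ref{lem:rank} gives $1+\rho\le\dim Z\le3$. We treat $\rho=0$ in Proposition \ref{prop:rho0}, a single $H$-joint in Proposition \ref{prop:one}, and $\dim Z=3$ in Proposition \ref{prop:dim3}. In the remaining case $Z$ is a surface and $\rho=1$. It is settled by Proposition \ref{prop:two} for two $H$-joints and by Proposition \ref{prop:many} for more. These five propositions and Subsection \ref{sub:converse} prove Theorem \ref{thm:I}.

\subsection{Rank zero}

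\begin{Prop}\label{prop:rho0}
If $\rho=0$, then $L$ is of type (2) or (6).
\end{Prop}

\begin{proof}
Here $v=0$ on $Z$. So $K$ is also a motion of the $6R$-linkage $L_0$ whose axes are those of $L$ in the base position. Every $m\in\Lambda$ gives a relation $E(m)=0$ on $Z$. Take for $m$ a bond attached to an $H$-joint. Some $m_k$ is zero, so by Lemma \ref{lem:rel} the variety $Z$ is a curve and we may assume that the relation has support $\{1,2,4,5\}$.

Let $u_0$ be the unit vector along $g_1m_1u_1+g_2m_2u_2$. It is fixed in links $1$ and $4$, and it splits the spherical linkage into two four-bars $(0,2,3,4)$ and $(0,5,6,1)$ with a common joint $0$. By Lemma \ref{lem:four}, a bond attached to $3$ is attached to $0$ and $6$ and to no other joint. Since $u_3\nparallel u_6$, we get $g_3=g_6=0$. By Lemma \ref{lem:rel}, no non-zero vector of $\Lambda_\cH$ has a zero entry. So $\Lambda_\cH$ is a line, and $\tau_k=m_kt$ for $k=1,2,4,5$.

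Apply Lemma \ref{lem:four} to the joints $2,4$ of the first four-bar. After orienting $u_0$ and $u_4$ suitably, $u_2$ and $u_4$ are exchanged either by a half-turn that exchanges $u_0$ and $u_3$, or by the reflection that fixes $u_0$ and $u_3$. In both cases $m_2=m_4$. The ends of the bond $m$ are the pairs of links $\{2,3\}$ and $\{5,6\}$. Since $v=0$, equation \eqref{eq:bennett} gives $o_3=0$ and $b_3=-b_2$, so $w_3=b_2(u_2+u_4)\times u_3$.

In the case of the half-turn, $u_2+u_4\parallel u_0+u_3$. Hence $w_3=-b_2u_2\times u_0-b_2u_4\times u_0$ is the sum of a vector fixed in link $1$ and a vector fixed in link $4$. So some point is fixed in both of these links of $L_0$. In the case of the reflection, $l_2,l_3,l_4$ is a mirror triple. Its plane $\Pi$ is parallel to $u_0$, and the reflection in $\Pi$ maps link $1$ of $L_0$ rigidly onto link $4$. The same alternative holds for the second four-bar, with a plane $\Pi'$.

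If some point is fixed in links $1$ and $4$, let $l_0$ be the line through it with direction $u_0$. Then $L$ is of type (6). Otherwise both four-bars give reflections, and their product is an isometry that is constant in link $1$. It is not a non-zero translation, since $\Pi$ turns in link $1$. It is not a non-trivial rotation, since the points of $\Pi\cap\Pi'$ would be fixed in both links. So $\Pi=\Pi'$. The reflection fixes $g_1m_1u_1+g_2m_2u_2=-g_5m_5u_5-g_4m_4u_4$, which gives $g_5=-g_1$ and $g_4=-g_2$. This is type (2).
\end{proof}

\subsection{One helical joint, and the three-dimensional case}

\begin{Prop}\label{prop:one}
The linkage $L$ has at least two $H$-joints.
\end{Prop}

\begin{proof}
Let $\cH=\{1\}$, so that $v=-tg_1u_1$. Freeze joint $1$ and take a curve in the fibre on which $t$ is not constant. Five links remain, and $u_1$ is fixed in the merged link $M$. A pole of $t$ is a bond. Since $u_1$ is not isotropic, Lemma \ref{lem:bond} shows that there are three segments: two ends with two links each, and a single link.

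Suppose that $M$ lies in an end $T$. Then $f_T$ is orthogonal to $u_2$ or to $u_6$, so $u_1\cdot f_T\ne0$. In the other end $u_1$ has a pole of order $\ell$, and $v$ has a pole of order at most $\ell$. So $t$ is finite, a contradiction.

Hence $M$ is the single link. By \eqref{eq:transition}, the polar part of $v$ in $M$ lies in the span of two isotropic vectors $f\perp u_2$ and $f'\perp u_6$. Thus $u_1$ lies in this span, and the half-turn about $u_1$ exchanges the lines of $f$ and $f'$. It therefore maps $u_2$ to $\pm u_6$ (compare \cite[Lemma 4]{LLLY}). But $u_6,u_1,u_2$ are independent.
\end{proof}

\begin{Prop}\label{prop:dim3}
If $\dim Z=3$, then $L$ is of type (4).
\end{Prop}

\begin{proof}
Any three of the $x_k$ are algebraically independent, since freezing them leaves no curve. Freezing $k+4$ and $k+5$ leaves a four-bar $F_k=(k,k+1,k+2,k+3)$ in which $u_k\cdot u_{k+3}$ has a general value. By Lemma \ref{lem:four} its bonds have both signs, so $\delta_k\pm\delta_{k+2}\in\Lambda$. Hence $\Lambda=\CC^6$, and $U$ is spanned by the $u_k$ with $k\in\cH$.

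Any three directions are independent. Up to symmetry we need only check $u_1,u_2,u_4$ and $u_1,u_3,u_5$. The vector $u_4$ is general in link $1$, and after freezing joint $2$ the vector $u_5$ is general in link $2$. As $\rho\le2$, there are exactly two $H$-joints $j,k$, and $v\cdot N=0$ for $N=u_j\times u_k$.

Suppose that $j\notin\{k+1,k+2\}$. Then $N$ is fixed in the merged link of $F_k$ and is parallel to neither $u_k$ nor $u_{k+3}$. So $N\cdot f_S\neq0$ at every bond, where $S$ is the end containing that link. By Lemma \ref{lem:bond}(3), condition \eqref{eq:bennett} holds at $k+1$ and $k+2$ with both signs. Thus $l_k,\dots,l_{k+3}$ are concurrent. The same argument works in the reverse direction, and with $j$ and $k$ exchanged.

If the $H$-joints are neighbours or opposite, all six axes are concurrent, which is impossible. So we may assume $\cH=\{1,3\}$, and then $l_3,l_4,l_5,l_6,l_1$ are concurrent. Lemma \ref{lem:meet} gives type (4).
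\end{proof}

\subsection{Two helical joints}

We first prove two lemmas that do not depend on the number of $H$-joints.

\begin{Lem}\label{lem:mirror}
Let $Z$ be a surface on which $x_1$ and $x_3$ satisfy a monomial relation. Suppose that $v\parallel e=a_1u_1+a_3u_3$ with real constants $a_1,a_3\ne0$, and put $\sigma=\sigma_e$.
\begin{enumerate}
\item The axes $l_4,l_5,l_6$ meet in a point $O$, or form a mirror triple whose plane is normal to $e$.
\item The axes $l_3,l_4,l_5,l_6,l_1$ are concurrent, or $\sigma$ carries link $6$ to link $3$ and $\sigma u_1=\pm u_3$.
\item Suppose that $\sigma$ carries link $6$ to link $3$ and $\sigma u_1=u_3$. Then $\theta_1-\theta_3$ is constant, $l_2$ lies in a plane $\Pi$ normal to $e$, and the reflection in $\Pi$ exchanges $l_1$ and $l_3$. The plane $\Pi$ contains $O$, or is the plane of the mirror triple, respectively.
\end{enumerate}
\end{Lem}

\begin{proof}
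(1) Freezing joint $1$ freezes joint $3$ and leaves a four-bar $(2,4,5,6)$ in which $u_2\cdot u_4$ is general. By Lemma \ref{lem:four}, $m_2m_5$ takes both signs. So $x_2$ does not have degree one on this curve. Given $x_1,x_2,x_3$, there are just two positions of $u_5$, which differ by a multiple of $N=u_4\times u_6$. Hence both belong to $Z$.

The vectors $e$ and $v-w_5$ are the same in both positions, and $w_5=(b_4u_4-b_5u_6)\times u_5+o_5u_5$. Taking the difference, we get
\[
D:=(b_4u_4-b_5u_6)\times N+o_5N\parallel e .
\]
The dot products of $D$ with $u_4,u_6,N$ are $-|N|^2(b_5,b_4,-o_5)$. Assume that $l_4,l_5,l_6$ are not concurrent. Then $D\ne0$, and
\begin{equation}\label{eq:lambda}
(e\cdot u_4,\ e\cdot u_6,\ e\cdot N)=\lambda\,(b_5,\ b_4,\ -o_5)
\end{equation}
for some function $\lambda$.

Now freeze joint $2$ instead, and work in the frame of link $1$. Then $e$ is constant, and $x_1,x_3$ are constant multiples of powers of one variable $x$. The functions $e\cdot u_4$ and $e\cdot u_6$ are non-constant Laurent polynomials in $x$. So $b_4b_5\neq0$, and $\lambda$ is a Laurent polynomial. The function $\gamma=u_4\cdot u_6$ has poles at $x=0$ and $x=\infty$, because the leading coefficients of $u_4$ and $u_6$ span distinct isotropic lines. So $\gamma$ takes every complex value. The identity $|e|^2|N|^2=(e\cdot N)^2+|e\times N|^2$ becomes
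\[
|e|^2(1-\gamma^2)=\lambda^2\,(o_5^2+b_4^2+b_5^2-2b_4b_5\gamma).
\]
The last factor can therefore vanish only at $\gamma=\pm1$, which forces $o_5=0$ and $b_5=\pm b_4$. Orient $l_4$ so that $b_5=-b_4$. Then \eqref{eq:lambda} gives $e\parallel u_4-u_6$.

The component of $w_5=b_4(u_4+u_6)\times u_5$ orthogonal to $e$ is $-b_4(c_4-c_5)N/(1-\gamma)$. Its squared length is $b_4^2(c_4-c_5)^2(1+\gamma)/(1-\gamma)$. This component cancels that of $v-w_5$, which is a Laurent polynomial in $x$. Since $\gamma$ takes the value $1$, we get $c_4=c_5$. This proves (1), and in both cases $w_5\parallel e$.

(2) In the base position, let $P_4\in l_4$ and $P_6\in l_6$ be the feet of the common normals with $l_5$. Let $P_3\in l_3$ and $P_1\in l_1$ be the points closest to $P_4$ and $P_6$, respectively, and let $P_2$ be any point of $l_2$. Regard $y_k=P_{k+1}-P_k$ as fixed in link $k$. Then
\[
v-w_5=y_6+y_1+y_2+y_3\parallel e .
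\]
With joint $2$ frozen, $y_1+y_2$ is constant, while $y_6$ and $y_3$ have no constant term in $x$. So $y_1+y_2\parallel e$ and $y_6+y_3\parallel e$ on $Z$. In particular, $y_6$ and $y_3$ are both zero or both non-zero. If they are non-zero, apply Lemma \ref{lem:circles} to $y_6$ and $-y_3$. For a mirror triple, apply it to the circles described by $u_6$ and $u_4$. Both give the second alternative of (2). In the remaining case $O$ lies on $l_1$ and $l_3$.

(3) With joint $2$ frozen, $\sigma$ is constant, and so $\theta_1-\theta_3$ is constant. By the monomial relation it is constant on $Z$. Hence $\sigma$ also carries link $1$ to link $2$, and link $2$ to link $1$. The vector $\sigma u_2$ is fixed in both links, so it equals $\pm u_2$. Since $u_2\nparallel e$, we get $u_2\perp e$.

The vectors $y_2+\sigma y_1$ and $y_3+\sigma y_6$ are parallel to $e$, and are fixed in links $2$ and $3$, respectively. The direction of $e$ is fixed in neither link, so both vectors vanish. Thus the reflection in $\Pi$ maps $P_1$ to $P_3$ and $P_6$ to $P_4$, which proves (3).
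\end{proof}

For opposite joints we use dual quaternions. Assume that
\begin{equation}\label{eq:opp}
\dim Z=2,\qquad \theta_1-\theta_4\ \text{is constant},\qquad v=-t(u_1+u_4)\ \text{with}\ t\in\CC(Z).
\end{equation}
Then $x_2,x_3$ are independent. Otherwise freezing them would leave a four-bar with a bond attached to $4$ and not to $1$. Likewise $x_5,x_6$ are independent.

Adding $t$ to the offsets of joints $1$ and $4$ closes the loop on $Z$. Put $\hat\alpha_k=\alpha_k+\eps d_k$ and $\hat\theta_k=\theta_k+\eps o_k$, where $\eps^2=0$, and add $\eps t$ to $\hat\theta_1$ and $\hat\theta_4$. Put $X_k=\exp(\qk\hat\theta_k/2)$, $T_k=\exp(\qi\hat\alpha_k/2)$ and
\[
G=T_1X_2T_2X_3T_3,\qquad G'=T_4X_5T_5X_6T_6 .
\]
These are regular functions on an irreducible finite cover of $Z$. Adding $2\pi$ to an angle if necessary, the closure equation is $X_1GX_4G'=-1$.

Let $p_j+\eps q_j$, $j=0,\dots,3$, be the coordinates of $G$ in the basis $1,\qi,\qj,\qk$. Write $G=A+B$, with $A$ in the span of $1,\qk$ and $B$ in the span of $\qi,\qj$. Primes refer to $G'$. The closure equation splits into
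\begin{equation}\label{eq:AB}
\overline{A'}=-X_1X_4A,\qquad B'=X_1X_4^{-1}B .
\end{equation}
Let $\Omega$ be the plane rotation by the constant angle $(\theta_1-\theta_4)/2$, and let $\omega=(o_1-o_4)/2$. The second equation says that
\begin{equation}\label{eq:match}
(p_1',p_2')=\Omega(p_1,p_2),\qquad (q_1',q_2')=\Omega(q_1-\omega p_2,\ q_2+\omega p_1).
\end{equation}

Put $C=\cos\frac{\alpha_2}2$, $S=\sin\frac{\alpha_2}2$, $\psi_\pm=\frac{\theta_2\pm\theta_3}2$ and $\mu_\pm=\frac{\alpha_1\pm\alpha_3}2$. The primal part of $X_2T_2X_3$ is
\[
(z_0,z_1,z_2,z_3)=(C\cos\psi_+,\ S\cos\psi_-,\ S\sin\psi_-,\ C\sin\psi_+).
\]
The pair $(p_0,p_1)$ is $(z_0,z_1)$ rotated by $\mu_+$, and $(p_2,p_3)$ is $(z_2,z_3)$ rotated by $\mu_-$. Differentiating with respect to the five angles gives the dual parts. With $h_1=s_1(b_1-b_2c_3)$ and $h_3=s_3(b_3-b_2c_1)$, they are
\begin{equation}\label{eq:q}
\begin{aligned}
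2q_1={}&b_2\bigl(c_2+\cos(\alpha_1+\alpha_3)\bigr)p_1-(o_2c_1-o_3c_3)p_2\\
&+(h_1+h_3)p_0-(o_2s_1+o_3s_3)p_3,\\
2q_2={}&(o_2c_1-o_3c_3)p_1+b_2\bigl(c_2+\cos(\alpha_1-\alpha_3)\bigr)p_2\\
&-(o_2s_1-o_3s_3)p_0-(h_1-h_3)p_3 .
\end{aligned}
\end{equation}

The functions $p_0,\dots,p_3$ span a real vector space $V$ of dimension four, and $\sum p_j^2=1$. Their homogeneous relations are generated by the non-degenerate quadratic form
\[
Q=S^2(z_0^2+z_3^2)-C^2(z_1^2+z_2^2).
\]
The dual form of $Q$, evaluated on $p_0+ip_3$, is a non-zero multiple of $\cos^2\mu_+-\cos^2\mu_-=-s_1s_3$. Hence
\begin{equation}\label{eq:irred}
\text{the restriction of $Q$ to $p_0+ip_3=0$ is irreducible.}
\end{equation}
The same statements hold for $V'$ and $Q'$.

\begin{Lem}\label{lem:line}
Assume \eqref{eq:opp}, and suppose that the half-turn $R$ about $u_1+u_4$ maps each $u_k$ to $u_{k+3}$. Then a half-turn exchanges $l_k$ and $l_{k+3}$ for all $k$.
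\end{Lem}

\begin{proof}
Choose $\nu_{k+3}=R\nu_k$. Then $\alpha_{k+3}=\alpha_k$ and $\theta_{k+3}=\theta_k$, so $p'=p$ and $\Omega=1$. Compare coefficients in \eqref{eq:match}, using \eqref{eq:q}. Those of $p_1$ in $q_1$ and of $p_2$ in $q_2$ give $b_5=b_2$. Those of $p_0$ and $p_3$ then give $b_4=b_1$, $b_6=b_3$, $o_5=o_2$ and $o_6=o_3$. Finally $\omega=0$. So $(X_1G)^2=-1$, and $X_1G$ is the required half-turn.
\end{proof}

\begin{Prop}\label{prop:two}
Let $\dim Z=2$, $\rho=1$ and $|\cH|=2$. Then $L$ is of one of the types (1)--(5).
\end{Prop}

\begin{proof}
The two helical axes are not parallel, so $\Lambda_\cH$ is a line and Lemma \ref{lem:rank}(3) applies. Freezing the $H$-joints leaves a four-bar on which $v=-te$ and $t$ has a pole.

\textbf{Case I: $\cH=\{1,2\}$.} The real vector $e$ is fixed in a link of the four-bar. A pole of $t$ contradicts Lemma \ref{lem:bond}(4).

\textbf{Case II: $\cH=\{1,3\}$.} Apply Lemma \ref{lem:mirror}. If five axes are concurrent, Lemma \ref{lem:meet} gives type (4). Otherwise we may orient $l_3$ so that $e\parallel u_1-u_3$ and $m_1=m_3$. Then $g_3=-g_1$, and $L$ is of type (2) or (3).

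\textbf{Case III: $\cH=\{1,4\}$.} The vectors $u_1$ and $u_4$ are fixed in opposite links of the four-bar $(2,3,5,6)$, so at a bond they lie in different ends. The isotropic line of the end containing $u_4$ is orthogonal to $u_3$ or $u_5$, hence not to $u_4$. So $e$ has a pole of the full order $\ell$ in the other end, and $t$ is finite. A pole of $t$ is therefore a point of $Z$ where $e=0$.

We can thus orient $l_4$ so that $e\parallel u_1+u_4$, and for general $x_1$ there is a point of $Z$ with $u_4=-u_1$. At such points \eqref{eq:cos} leaves finitely many values for $x_2,x_3,x_5,x_6$, and then the closure equation leaves finitely many for $x_1/x_4$. Hence $m_1=m_4$ and $g_1=g_4$. After rescaling $t$ we have \eqref{eq:opp}. Moreover,
\begin{equation}\label{eq:point}
p_0=p_3=p_0'=p_3'=0\quad\text{at some complex point},
\end{equation}
namely at a point with $u_4=-u_1$. By \eqref{eq:match} and \eqref{eq:q}, the space $W=V\cap V'$ contains $p_1,p_2,q_1,q_2$ and their primed versions. We distinguish its dimension.

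\emph{Let $\dim W=2$.} Then $p_0,p_3$ do not occur in \eqref{eq:q}, so $h_1=h_3=o_2=o_3=0$, and likewise for $G'$. Thus $(q_1,q_2)=\Delta(p_1,p_2)$, where $2\Delta$ is the diagonal matrix with entries $b_2(c_2+c_1c_3\mp s_1s_3)$. As $\Delta$ and $\Delta'$ are symmetric, \eqref{eq:match} gives $\omega=0$ and $\Delta'=\Omega\Delta\Omega^{-1}$. If $b_2=0$, then $b_5=0$ and all axes are concurrent. So $b_2\neq0$, the matrix $\Delta$ is not scalar, and $\theta_1-\theta_4$ is a multiple of $\pi$. Reversing $\nu_3$ if necessary, we get $\theta_1\equiv\theta_4$ modulo $2\pi$ and $\Delta'=\Delta$. This is type (5).

\emph{Let $\dim W=4$.} By \eqref{eq:match}, the quadratic form $p_0'^2+p_3'^2-p_0^2-p_3^2$ vanishes on $Z$, so it is a multiple of $Q$. It factors on $p_0+ip_3=0$, so it is zero by \eqref{eq:irred}. Hence the primal part of $A'$ is a constant multiple of that of $A$ or of $\overline A$. In the second case \eqref{eq:AB} makes $\theta_1+\theta_4$ constant, which is false. So the primal part of $G'$ is that of $G$, multiplied on both sides by constant rotations about $\qk$.

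This means that one rotation $R$ carries link $1$ to link $4$ and link $3$ to link $6$, with $Ru_1=u_4$ and $Ru_4=u_1$. It is the half-turn about $e$. Now $Ru_5$ is fixed in link $1$, $Ru_6$ is fixed in link $3$, and $Ru_5\cdot Ru_6=c_5$. This equation and $u_2\cdot u_3=c_2$ are both quadratic relations on $V$, so they are proportional. The nine entries of a rotation matrix and $\sum p_j^2$ are independent quadratic forms. Therefore $Ru_5=\pm u_2$ and $Ru_6=\pm u_3$. Lemma \ref{lem:line} gives type (1).

\emph{Let $\dim W=3$.} Rotate $(p_0,p_3)$ into $(\xi,\zeta)$, and $(p_0',p_3')$ into $(\xi',\zeta')$, so that $\xi,\xi'\in W$. Then $\zeta'^2=\xi^2+\zeta^2-\xi'^2$ is a quadratic form in elements of $V$. Write $Q'=\kappa\zeta'^2+\zeta'Q_1+Q_2$, where $Q_j$ is a form of degree $j$ in elements of $W$. If $Q_1\neq0$, then $\zeta'=-(\kappa\zeta'^2+Q_2)/Q_1$ is a fraction of degree one over the ring $\CC[p_0,\dots,p_3]/(Q)$, and it is integral over this ring. The ring is normal, so $\zeta'\in V$, a contradiction. Hence $Q'$ has no mixed terms in $\zeta'$. By symmetry $Q$ has none in $\zeta$.

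So the $\zeta$-axis lies in one of the two eigenplanes of $Q$. The other eigenplane has orthonormal coordinates in $W$, and their squares add up to $\varrho=C^2$ or $\varrho=S^2$. By \eqref{eq:irred} it is not the $(p_1,p_2)$-plane. After a rotation of $(p_1,p_2)$ we therefore have
\[
\eta^2+p_2^2=\varrho,\qquad \eta=cp_1-s\xi,\qquad c^2+s^2=1,\quad s\neq0,\quad 0<\varrho<1 .
\]
The same holds with primes, after a rotation of $(p_1',p_2')$. Both equations define the cylinder that is the closure of the image of $(\xi,p_1,p_2)$, so they are proportional. Hence $\eta,p_2$ and $\eta',p_2'$ span the same space. Intersecting it with the span of $p_1,p_2$ gives $p_2'=\pm p_2$ and $p_1'=\pm p_1$, and then $\eta'=\pm\eta$. We may take all signs positive.

At the point \eqref{eq:point} we have $p_1\ne0$, because otherwise $p_2^2$ would equal both $1$ and $\varrho$. So $\eta=\eta'$ gives $c=c'$. It follows that $\xi'=\pm\xi$ and $\zeta'=\pm\zeta$, contrary to $\dim W=3$.
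\end{proof}

\subsection{Three or more helical joints}

\begin{Prop}\label{prop:many}
Let $\dim Z=2$, $\rho=1$ and $|\cH|\geq3$. Then $L$ is of type (1) or (2).
\end{Prop}

\begin{proof}
Let $e$ span $U$, and put $\sigma=\sigma_e$. We have $\dim\Lambda_\cH\geq2$. Otherwise, freezing one $H$-joint would freeze three joints and still leave a curve.

\textbf{Step 1: reduction to two cases.} At a general point of $Z$, the kernel of $E$ is a real hyperplane in $\Lambda_\cH$. It is not of the form $m_k=0$, since a relation with a zero coefficient would then hold on the surface $Z$, against Lemma \ref{lem:rel}. So it contains a real vector $m^*$ with no zero entry. As $E(m^*)\parallel e$, the condition $E(m^*)=0$ is a single equation. It holds on a curve $C$ through our point, and we apply Lemma \ref{lem:rel} to $a_k=g_km^*_k$.

In case (c), $g_5=g_6=0$, and the bonds of the four-bar $C$ give $u_1\parallel e\parallel u_4$. This is impossible. In case (b), $\cH=\{1,2,4,5\}$.

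In case (a), equations \eqref{eq:cos} and \eqref{eq:norm} show that $|m_k|=|m_{k+3}|$ at each bond of $C$. So a bond is attached to one or two pairs of opposite joints. Suppose that it is attached to $1,2,4,5$. Then $a_2u_2+a_3u_3+a_4u_4$ is finite in both ends, so it is orthogonal to the isotropic vector $f\perp u_2,u_4$ of its own end. But $a_3u_3\cdot f\ne0$. Hence each bond is attached to a single pair. At least four joints move on $C$, so after a cyclic shift $\Lambda$ contains one of $\delta_1\pm\delta_4$ and one of $\delta_2\pm\delta_5$.

\textbf{Step 2: $\sigma$ carries link $1$ to link $4$.} Let $\Lambda_0$ be the span of these two vectors in case (a), and let $\Lambda_0=\Lambda_\cH$ in case (b). For $m\in\Lambda_0$ write $E(m)=y(m)-y'(m)$, with $y(m)$ in the span of $u_1,u_2$ and $y'(m)$ in the span of $u_4,u_5$. By Lemma \ref{lem:rel}, no real $m\neq0$ satisfies $y(m)=y'(m)$ on all of $Z$.

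The map $y$ is injective. Otherwise the direction $e$ is fixed in the span of $u_4,u_5$. Each $y(m)$ then has constant length and lies on a line fixed in that span. So it is fixed there, which gives a relation excluded by Lemma \ref{lem:rel}. Thus $\dim\Lambda_0=2$.

At each general point, $y(m)=y'(m)$ holds on a line in $\Lambda_0$, and this line varies with the point. So the constant quadratic forms $|y(m)|^2$ and $|y'(m)|^2$ agree. Since $y(m)-y'(m)\parallel e$, we get $y'(m)=\sigma y(m)$.

\textbf{Step 3: $\sigma u_1$ and $\sigma u_2$ lie in $\{\pm u_4,\pm u_5\}$.} This is clear in case (a). In case (b), freeze joint $1$. Joint $2$ still moves, since otherwise four joints would be frozen. Take a bond with $m_2\neq0=m_1$. If $m_4m_5=0$, the claim for $u_2$ follows from $y'(m)=\sigma y(m)$.

Otherwise the bond is attached exactly to $2,4,5$, and link $1$ lies in an end $S$ with $f_S\perp u_2$. By \eqref{eq:transition}, the change of frame from link $4$ to link $1$ has leading coefficient $y\mapsto(y\cdot f')f_S$ with $f'\perp u_5$. In frames that correspond under $\sigma$, the matrix of this change of frame is the symmetric matrix of $\sigma$. So $f'$ corresponds to a multiple of $f_S$, and $\sigma u_2=\pm u_5$. The argument for $u_1$ is symmetric.

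\textbf{Step 4: the case $\sigma u_2=u_4$, $\sigma u_1=u_5$.} This can only occur in case (b). Then $\Lambda_\cH$ is spanned by two vectors with supports $\{2,4\}$ and $\{1,5\}$. Lemma \ref{lem:mirror}(3), with shifted indices, applies to both pairs. It gives $g_2+g_4=g_1+g_5=0$, and two mirror planes normal to $e$, through $l_3$ and through $l_6$. The first contains a point of $l_6$, so they coincide. This is type (2).

\textbf{Step 5: the case $Ru_1=u_4$, $Ru_2=u_5$, where $R=-\sigma$.} Up to orientations, this is the only other case. The vector $u'=Ru_6$ makes constant angles with $u_2$ and $u_4$. So $(u_2,u_3,u_4,u')$ is a four-bar. Up to signs and constants, its angles are $\theta_2-\theta_5$, $\theta_3$, $\theta_4-\theta_1$ and $\theta_6$. Freezing joint $3$ makes all four constant and leaves the four-bar $(1,2,4,5)$. Its bonds give $\delta_1+\delta_4\in\Lambda$ and $\delta_2+\delta_5\in\Lambda$. Hence $g_1=g_4$ and $g_2=g_5$.

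Suppose that $u'\neq\pm u_3$. Then $\theta_2-\theta_5$ is not constant. A zero of $x_2/x_5$ on a curve in $Z$ gives $m\in\Lambda$ with $m_3=m_6=0$ and $m_2-m_5=\pm(m_4-m_1)\ne0$. So one of $\delta_2\pm\delta_4$ lies in $\Lambda$, and $g_2u_2\pm g_4u_4\parallel u_1+u_4$. Thus $e$ lies in the span of $u_1,u_2$. But the direction of $e$ in link $1$ determines $u_4$ and $u_5$, and hence the point of $Z$ up to finitely many choices. This contradicts $\dim Z=2$.

We may therefore orient $l_6$ so that $Ru_3=u_6$. Then all $\theta_k-\theta_{k+3}$ are constant. Freezing joint $1$ gives $\delta_3+\delta_6\in\Lambda$, so $g_3=g_6$. Lemma \ref{lem:line} gives type (1).
\end{proof}

\subsection{The six types move}\label{sub:converse}

Types (1) and (2) are known to move, see \cite{W69,ALS}. For (1), the product $X_1G$ must be a half-turn, which is two equations in three angles. For (2), the axes $l_2$ and $l_5$ must be coplanar, which is one equation in $\theta_3,\theta_4$.

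For type (3), hold $l_2$ and the mirror fixed. The position of link $3$ depends on two angles, and link $n$ is its mirror image. One equation keeps $O$ on the mirror, and then $O$ is fixed in both links. For type (4), the axes $l_1$ and $l_3$ meet for all $\theta_2$. Keeping $O$ at their intersection determines $\theta_1$ and $\theta_3$ as functions of $\theta_2$. In both types we obtain a curve of rotations about $O$. A general chain of $n-3$ axes through $O$ follows this curve with $n-6$ parameters to spare, so the mobility is $n-5$.

Type (5) was shown to move in \cite{LS15} by a Gr\"obner basis computation. Formula \eqref{eq:q} gives the reason. Since $\Delta'=\Delta$, the equation $B'=B$ follows from its primal part, which is two equations in $\theta_2,\theta_3,\theta_5,\theta_6$. The first equation of \eqref{eq:AB} then determines the dual angle $\hat\theta_1=\hat\theta_4$, and the pitch imposes one more equation.

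For type (6) we have $v=0$ and $E(\tau)=0$ along the motion of the two $4R$-linkages, so \eqref{eq:closure} holds. The condition on the angles can be met as follows.

\begin{Ex}
Take two Bennett linkages $(l_0,l_2,l_3,l_4)$ and $(l_0,l_5,l_6,l_1)$, see \cite{Ben}. Orient each so that its half-turn symmetry exchanges opposite oriented axes, and let $\beta_k\in(0,\pi)$ be the angle between $u_0$ and $u_k$. Join them so that $u_1,u_2$ lie in one half-plane bounded by $\RR u_0$, and likewise $u_4,u_5$. Let $\vartheta$ be the angle between these half-planes.

In a Bennett linkage, $x_2$ is a M\"obius function of $e^{i\vartheta}$. Its zero and pole lie where $u_2\cdot u_4=-1$, that is, at $e^{\pm i\vartheta}=-\tan\frac{\beta_2}2\tan\frac{\beta_4}2$. So if
\[
\tan\tfrac{\beta_1}2\tan\tfrac{\beta_5}2=\tan\tfrac{\beta_2}2\tan\tfrac{\beta_4}2\neq1,\qquad \beta_1\neq\beta_2,
\]
then $\theta_1,\theta_2,\theta_4,\theta_5$ agree up to signs and constants. This gives an $HHRHHR$-linkage of type (6). The two Bennett ratios are arbitrary, and for general parameters the linkage is neither line nor plane symmetric.
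\end{Ex}

\section{\texorpdfstring{$n$}{n}-linkages with mobility \texorpdfstring{$n-5$}{n-5}}\label{sec:n}

In this section we freeze joints in the motion $K$ itself. Let $L$ have no parallel axes and mobility at least $n-5$. A \textbf{circuit} is a minimal support of a non-zero tangent vector at a general point of $K$. Freezing the joints outside a circuit leaves a linkage of mobility one with no parallel axes. Every joint lies in a circuit, and a circuit has at least four and at most $n-\dim K+1\le6$ joints.

A mobile $4$- or $5$-linkage with $R$- and $H$-joints and at least one $H$-joint has parallel axes, by \cite{Del} and \cite[Theorem 10]{ALS}. So a circuit containing an $H$-joint has six joints, and Theorem \ref{thm:I} applies to it. We use the following properties of the list.
\begin{enumerate}
\item[(i)] The number of $H$-joints is even. If it is six, then $|c_k|=|c_{k+3}|$ for all $k$.
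\item[(ii)] If there are exactly two $H$-joints, they are not neighbours.
\item[(iii)] If $\cH=\{1,3\}$, then $|c_1|=|c_2|$. Moreover $|c_4|=|c_5|$, or $l_4,l_5,l_6$ are concurrent. When they are concurrent, the linkage is of type (3) or (4).
\end{enumerate}
By \eqref{eq:cos}, freezing a joint at a general position creates a link whose $|c|$ differs from those of all the original links.

\begin{Lem}\label{lem:seven}
Let $L$ be a $7$-linkage of mobility two with an $H$-joint and no parallel axes. Up to a cyclic shift, $\cH=\{1,3\}$ and $l_4,\dots,l_7$ are concurrent.
\end{Lem}

\begin{proof}
Put two joints in the same class if their differentials $d\theta_k$ are proportional on $K$. The circuits are the complements of the classes. Some circuit contains an $H$-joint, so $|\cH|\ge2$.

Suppose that all classes are single joints. By (i), deleting any joint leaves an even number of $H$-joints. So all seven joints are helical, and the link created by freezing contradicts the second part of (i).

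Hence some class has two or three joints. Its complement has at most five joints and so contains no $H$-joint. This class therefore contains $\cH$, and the other classes are single $R$-joints. By (i) and (ii), $\cH=\{1,3\}$ or $\cH=\{1,4\}$ after a shift. In the second case one of the joints $2,3$ is a class by itself, and freezing it contradicts the first part of (iii). So $\cH=\{1,3\}$, and by (ii) the large class is $\{1,2,3\}$. Freezing joint $5$ and using (iii), we find that $l_4,l_6,l_7$ are concurrent. Freezing joint $6$, we find that $l_4,l_5,l_7$ are concurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $J$ be a circuit containing an $H$-joint. It has six joints, so $\dim K=n-5$. Let $j\notin J$. The tangent vectors supported in $J\cup\{j\}$ form a space of dimension at least two, and those supported in $J$ form a line. So freezing the other $n-7$ joints leaves a $7$-linkage of mobility two, and Lemma \ref{lem:seven} applies to it.

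By (i) and (ii) for $J$, the joint $j$ is neither one of the two $H$-joints of this $7$-linkage nor the joint between them. So $J$ consists of an $HRH$-chain and three concurrent axes. Every other joint of $L$ is an $R$-joint outside this chain, and its axis passes through the same point. By (iii), $J$ is of type (3) or (4), and then so is $L$. Both types occur by Subsection \ref{sub:converse}.
\end{proof}

\section{\texorpdfstring{$6H$}{6H}-linkages}

We now allow parallel axes, and orient the axes in a block alike. If link $k$ lies inside a block, then $Y_k=d_k\nu_k$ moves on a circle of positive radius in $u_k^\perp$.

Call a $6$-linkage \textbf{paired} if it has four blocks, $u_1=u_2$, $u_4=u_5$ and $u_3=u_6$ throughout the motion. Then $\theta_1+\theta_2$, $\theta_4+\theta_5$ and $\theta_3+\theta_6$ are constant. The revolute linkages of this kind are studied in \cite{LS14}. Links $6$ and $2$ do not turn relative to each other, and neither do links $3$ and $5$. So $v=w+Y_1+w'+Y_4$, with $w$ fixed in link $6$ and $w'$ fixed in link $3$. In the frames of these two links, consider the curves
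\[
\Gamma:\ w+Y_1+(g_1-g_2)\tau_1u_1,\qquad \Gamma':\ -w'-Y_4-(g_4-g_5)\tau_4u_4 .
\]
Each is a circle or a helix. If $g_3=g_6$, then \eqref{eq:closure} says that $\Gamma$ and $\Gamma'$ keep meeting while the two frames turn about $\RR u_3$.

\begin{Thm}\label{thm:6H}
A mobile $6H$-linkage is of one of the following kinds.
\begin{enumerate}
\item It has at most two blocks.
\item It is line symmetric.
\item It is paired and $g_3=g_6$. The curves $\Gamma,\Gamma'$ are circles on a common surface of revolution about $\RR u_3$, or helices which are mirror images in a plane through $\RR u_3$.
\end{enumerate}
\end{Thm}

All three kinds occur. In (1) the loop closes by at most two rotational and three translational equations. In (3), arcs of $\Gamma$ and $\Gamma'$ that sweep out the same surface give a motion.

\begin{proof}
Let $r$ be the number of blocks. By Theorem \ref{thm:I} we may assume $3\le r\le5$. The blocks form a spherical $r$-linkage with no parallel neighbouring axes, whose angles are the sums of the $\theta_k$ over the blocks. Let $Z'$ be the closure of the image of $Z$ in its configuration space. Then $\dim Z'\le r-3$.

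Write $v=v_0+\sum Y_k$, with $6-r$ terms $Y_k$. On a fibre of $Z\to Z'$, both $v_0$ and $U$ are constant, and the fibre lies in the product of the $6-r$ circles. If $\rho\geq1$, Lemma \ref{lem:rank} leaves two possibilities, and in both $\dim Z'=r-3$.
\begin{enumerate}
\item[(A)] The general fibre is the whole product. Then $\rho=2$, and $U$ is the plane of each circle.
\item[(B)] The general fibre has dimension $5-r$. Then $\rho=1$, and $U$ is spanned by a vector $e$.
\end{enumerate}

\textbf{Case I: $r=3$.} The block angles are constant, so each block has two joints, and the three circles lie in different planes. This excludes (A). In (B), fix one $Y_k$ and apply Lemma \ref{lem:circles} to the other two. We get $v_0+Y_k\parallel e$ for all values of $Y_k$, which is absurd. If $\rho=0$, then $\sum Y_k$ is constant. But at a pole the leading coefficients span distinct isotropic lines and cannot cancel.

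Now let $r\ge4$. If two blocks stay parallel, the angles of all other blocks are constant by \eqref{eq:cos}, so none of these is a single joint. This happens only if $L$ is paired.

Suppose that $L$ is not paired. A constant linear relation among the block directions then has at least three terms. As in \eqref{eq:norm}, if it involves both neighbours of a block, the angle of that block is constant. For $r=4$ all four block angles move, so there is no such relation. For $r=5$, with blocks $\{1,2\},3,4,5,6$, only the first block angle can be constant. A relation involving $u_4$ could then involve neither $u_1$ nor $u_6$, and not both $u_3$ and $u_5$, so there is none. A bond attached to a single joint (to joint $4$, if $r=5$) therefore shows that $\rho\geq1$.

\textbf{Case II: blocks $\{1,2\},3,4,5,6$.} Here $Z'$ is a surface. Freezing one block angle leaves a four-bar with a general side. As in Proposition \ref{prop:dim3}, $\Lambda$ maps onto the space $\CC^5$ of block angles. So $U$ has rank two modulo $u_1$. Hence (A) holds and $U\perp u_1$. For $m\in\Lambda$ with $m_4\ne0$ and $m_3=m_5=m_6=0$, the equation $u_1\cdot E(m)=0$ makes $u_1\cdot u_4$ constant, a contradiction.

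\textbf{Case III: blocks $\{1,2,3\},4,5,6$.} Again $U\perp u_1$. This is clear in (A). In (B) it follows from Lemma \ref{lem:circles}(2), because $\theta_2$ is not constant. For $m\in\Lambda$ with $m_5\neq0$, the equation $u_1\cdot E(m)=0$ makes $u_1\cdot u_5$ constant, a contradiction.

\textbf{Case IV: blocks $\{1,2\},\{3,4\},5,6$.} Only (B) is possible, and Lemma \ref{lem:circles} gives $e\parallel u_1\pm u_3$. A bond with $m_5\neq0=m_6$ then puts $u_5$ in the span of $u_1,u_3$. So $\theta_3+\theta_4$ is constant, a contradiction.

\textbf{Case V: blocks $\{1,2\},3,\{4,5\},6$.} If $\rho=0$, then $L$ is paired. Since $u_1,u_3,u_4$ are independent, $E(\Lambda)=0$ gives $g_1=g_2$, $g_4=g_5$ and $g_3=g_6$. This is (3) with circles.

Otherwise (B) holds. Put $R=-\sigma_e$. By Lemma \ref{lem:circles} we have $v_0\parallel e$, $Y_4=RY_1$ and, for a suitable orientation, $Ru_1=u_4$. So $R$ carries link $1$ to link $4$. For $m\in\Lambda$ we have $E(m)\cdot(u_1-u_4)=0$, and the only non-constant dot product in this equation is $u_1\cdot u_4$. Hence
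\begin{equation}\label{eq:last}
g_1m_1+g_2m_2=g_4m_4+g_5m_5,\qquad g_3m_3u_3+g_6m_6u_6\parallel e .
\end{equation}

Suppose that $L$ is paired. Then \eqref{eq:last} gives $g_3=g_6$ and $(g_1-g_2)m_1=(g_4-g_5)m_4$. Both pitch differences are non-zero because $\rho=1$. On a fibre $R$ is constant, so $\theta_1-\theta_4$ is constant there. Hence $g_1-g_2=g_4-g_5$, and $\theta_1-\theta_4$ is constant on $Z$. So $R$ carries link $6$ to link $3$. As in Lemma \ref{lem:mirror}(3), we get $u_3\perp e$, and $w+w'\parallel e$ gives $w'=Rw$. Thus $\Gamma'=\sigma_e\Gamma$, which is (3) with helices.

Suppose that $L$ is not paired. For $m_3\neq0$, the second part of \eqref{eq:last} reads $au_3+a'u_6=\lambda(u_1+u_4)$, with real constants $a\neq0$ and $a'$. The function $\lambda$ is not constant, as there is no constant relation. From $|au_3-\lambda u_4|^2=|a'u_6-\lambda u_1|^2$ we get $a'=\pm a$. So we may orient $l_6$ such that $Ru_3=u_6$.

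With $\nu_{k+3}=R\nu_k$ we have $\alpha_{k+3}=\alpha_k$, $\theta_{k+3}=\theta_k$ and $d_4=d_1$. The angles $\theta_1,\theta_2$ are independent on $Z$, so \eqref{eq:last} gives $g_{k+3}=g_k$. Finally $v_0-Rv_0=0$ on the four-bar $Z'$. The offsets and Bennett ratios of this sum are the differences of opposite parameters of $v_0$, so its opposite Bennett ratios have opposite signs. By \eqref{eq:bennett} its offsets vanish and its neighbouring Bennett ratios have opposite signs as well. Hence all the differences vanish, and $L$ is line symmetric.
\end{proof}

\end{document}
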